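# AN ELEMENTARY PROOF OF THE CENTRAL LIMIT THEOREM FOR FRÉCHET AND INTRINSIC SAMPLE MEANS

Claude

*Autonomous unpublished manuscript*

This article gives short, self-contained proofs of the central limit theorem of Bhattacharya and Patrangenaru in both of its general forms. For a smooth squared distance, consistency and linearization are read off from a single strong law. For intrinsic means with no restriction on the support, the known proofs depend on empirical process theory. We replace that theory by one variance computation and an average over a small ball. No entropy bound, chaining or preliminary rate of convergence is needed.

**1. Introduction.** Large sample inference for location on a manifold rests on the central limit theorem (CLT) of Bhattacharya and Patrangenaru [4], which builds on the consistency results of Ziezold [19] and of [3]. The aim of the present article is to prove this theorem, consistency included, with as little apparatus as possible.

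Recall that the *Fréchet function* of a probability measure $Q$ on a metric space $(M,\rho)$ is $F(p)=\int\rho^2(x,p)\,Q(dx)$. One says that the *Fréchet mean* exists if $F$ is finite and has exactly one minimizer. The mean is called *intrinsic* when $\rho$ is the geodesic distance of a Riemannian manifold.

The CLT appears in [4] in two general forms. The *smooth form* (Theorem 2.1 there) allows any metric whose square is twice continuously differentiable in a chart. The shortest treatment we know is that of Bhattacharya and Lin [2], Theorem 2.2. It quotes consistency, proves the convergence of the empirical Hessian by a separate argument, and centers the gradient by differentiating $F$ under the integral sign.

The *intrinsic form* (Theorem 2.3 of [4]) allows any absolutely continuous $Q$ whose Fréchet function has a nonsingular Hessian at the mean. It is presented in [4] as a consequence of the smooth form, but that reduction can fail when $Q$ has mass near the cut locus (see Example 3.1). The proofs available in this situation on general manifolds use empirical processes:

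- Eltzner and Huckemann [6] adapt the $M$-estimation theorem of van der Vaart [17], Theorem 5.23.
- Hotz, Le and Wood [11] verify a Donsker property on compact manifolds.
- Pal [14] shortens the proof in [11] by applying van der Vaart's theorem directly. As he points out, bracketing entropy is then still used twice inside the quoted theorem, once for the rate and once for the local approximation.
- Nakabayashi [13], who also treats singular Hessians, constructs brackets from the semiconcavity of $\rho^2$.

The contents of this article are as follows. Section 2 proves the smooth form (Theorem 2.1). Its skeleton, an expansion of the empirical gradient, is the classical one, and the gain is one of economy rather than of method. One short proposition yields both consistency and the convergence of the Hessian, and $F$ is never differentiated.

Section 3 proves the intrinsic form (Theorem 3.1) by an argument which, to our knowledge, is new. A semiconcave function stays close to its minimum value on a whole ball around a minimizer. It is therefore enough to control the random error *on average over a ball*, and for this Fubini's theorem suffices. The same argument also proves the smooth form (Remark 3.2).

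The only limit theorems used are the strong law of large numbers, the multivariate CLT and Slutsky's lemma. The bootstrap results of [4], and its separate treatment of extrinsic means, are not discussed.

**2. A central limit theorem for Fréchet sample means.** Let $M$ be a $d$-dimensional differentiable manifold. Let $\rho$ be a metric which induces its topology and for which closed bounded sets are compact. Let $X,X_1,X_2,\dots$ be i.i.d. with law $Q$, and write $\hat Q_nh=n^{-1}\sum_{i=1}^nh(X_i)$ and $F_n(p)=\hat Q_n\rho^2(\cdot,p)$. Throughout, *the Fréchet mean $\mu$ is assumed to exist*, and $(U,\phi)$ is a chart with $\mu\in U$ and $\phi(\mu)=0$.

A *sample mean* $\mu_n$ is any measurable minimizer of $F_n$. We use only that $F_n(\mu_n)\le F_n(p)$ for all $p\in U$, so the minimum may be taken over $M$ or over $U$. Put $\theta_n=\phi(\mu_n)$ if $\mu_n\in U$, and $\theta_n=0$ otherwise. Write
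$$f(x,\theta)=\rho^2(x,\phi^{-1}(\theta)),\qquad F^\phi=F\circ\phi^{-1},\qquad F_n^\phi=F_n\circ\phi^{-1},$$
and $B_\delta=\{\theta\in\mathbb R^d:|\theta|\le\delta\}$. Let $\Psi(x)$ be the gradient of $f(x,\cdot)$ at $0$ if it exists, and $0$ otherwise.

The following form of the strong law goes back to Wald [18] (also see Hess [8]).

PROPOSITION 2.1. *Let $T$ be a separable metric space, and let $h(x,t)$ be measurable in $x$ and continuous in $t\in T$. Assume that each $h(X,t)$ is integrable and that $h(x,t)\ge-h_0(x)$, where $h_0(X)$ is integrable. Then, outside a single null set,*
$$\liminf_n\hat Q_nh(\cdot,t_n)\ge Eh(X,t)\qquad\text{whenever }t_n\to t.\tag{2.1}$$
*If $|h|\le h_0$, then $\hat Q_nh(\cdot,t_n)\to Eh(X,t)$.*

PROOF. For $V$ in a countable base of $T$, the function $h_V=\inf_{t\in V}h(\cdot,t)$ is measurable, by continuity and separability, and it is integrable. Almost surely, $\hat Q_nh_V\to Eh_V(X)$ for all such $V$. The left side of (2.1) is then at least $Eh_V(X)$ for every $V$ containing $t$. Let $V$ decrease to $t$ and use monotone convergence. For the last assertion, apply (2.1) to $-h$ as well. $\square$

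We apply this first with $h=\rho^2$. The triangle inequality gives
$$\rho^2(\mu_n,\mu)\le2F_n(\mu_n)+2F_n(\mu)\le4F_n(\mu)\to4F(\mu),$$
so almost surely the $\mu_n$ stay in a compact set. If a subsequence converges to $p$, then along it (2.1) gives $F(p)\le\liminf F_n(\mu_n)\le\lim F_n(\mu)=F(\mu)$. Hence $p=\mu$, and
$$\mu_n\to\mu\qquad\text{almost surely.}\tag{2.2}$$

Now suppose that, for some $\delta>0$ and $Q$-almost all $x$, the function $f(x,\cdot)$ is $\mathcal C^2$ on a neighborhood of $B_\delta$, with Hessian $H(x,\theta)$. Assume
$$E|\Psi(X)|^2<\infty,\qquad E\sup_{\theta\in B_\delta}\|H(X,\theta)\|<\infty,\tag{2.3}$$
and put $\Lambda=EH(X,0)$. The gradient of $f(x,\cdot)$ at $\theta\in B_\delta$ is $\Psi(x)+G(x,\theta)\theta$, where $G(x,\theta)=\int_0^1H(x,s\theta)\,ds$. By (2.2), almost surely for all large $n$, the point $\theta_n$ is interior to $B_\delta$ and minimizes $F_n^\phi$. Therefore
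$$\hat Q_n\Psi=-\Lambda_n\theta_n,\qquad\Lambda_n:=\hat Q_nG(\cdot,\theta_n).\tag{2.4}$$
Proposition 2.1, applied to the entries of $G$, shows that $\Lambda_n\to\Lambda$ almost surely. This identity contains the rest of the theorem.

THEOREM 2.1 (CLT for Fréchet sample means). *Assume that $\mu$ exists. Then* (a) *every sequence of sample means converges to $\mu$ almost surely.* (b) *If, in addition, $f(x,\cdot)$ is $\mathcal C^2$ as above,* (2.3) *holds and $\Lambda$ is nonsingular, then $E\Psi(X)=0$ and*
$$\sqrt n\,\theta_n=-\Lambda^{-1}\sqrt n\,\hat Q_n\Psi+o_p(1)\xrightarrow{\ \mathcal L\ }\mathcal N(0,\Lambda^{-1}C\Lambda^{-1}),\tag{2.5}$$
*where $C$ is the covariance matrix of $\Psi(X)$.*

PROOF. Part (a) is (2.2). In (2.4) the left side tends to $E\Psi(X)$ and the right side tends to $0$, so $E\Psi(X)=0$. For large $n$ one has $\sqrt n\,\theta_n=-\Lambda_n^{-1}\sqrt n\,\hat Q_n\Psi$. The classical CLT and Slutsky's lemma give (2.5). $\square$

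REMARK 2.1. This is Theorem 2.1 of [4] at full strength. The hypotheses there include $E|\Psi(X)|^2<\infty$, $E\|H(X,0)\|^2<\infty$ and
$$E\sup_{\theta\in B_\delta}\|H(X,\theta)-H(X,0)\|\to0\qquad\text{as }\delta\downarrow0,$$
which imply (2.3) for small $\delta$. Since $\Lambda$ is symmetric, the limiting covariances agree. As in [2], neither $Q(U)=1$ nor a second moment of $H$ is needed.

REMARK 2.2. Theorem 2.2 of [4] applies the smooth form to concentrated distributions. Its additional content is a geometric criterion for the uniqueness of $\mu$ and the nonsingularity of $\Lambda$, which we do not reprove. As printed, that criterion needs a further restriction (see Afsari [1] for a sufficient one). Indeed, on the flat torus $\mathbb R^2/(2\pi\mathbb Z)^2$, equal masses at $(\pm\pi/2,0)$ satisfy its hypotheses, yet both $(0,0)$ and $(\pi,0)$ minimize $F$.

**3. The CLT for intrinsic sample means without restrictions on the support.** In this section $M$ is a complete connected Riemannian manifold and $\rho$ is its geodesic distance. We use three standard facts (see, e.g., [5]):

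- Closed bounded sets are compact, and any two points are joined by a minimizing geodesic.
- The function $\rho^2$ is smooth near the diagonal of $M\times M$.
- The function $\rho^2(x,\cdot)$ is smooth near $\mu$ for all $x$ outside the cut locus of $\mu$, which has volume zero.

In particular, (2.2) holds. The expansion (2.4), however, is no longer available.

EXAMPLE 3.1 ([10]). Let $M=\mathbb R/2\pi\mathbb Z$, and let $Q$ have a continuous density $q$ and mean $\mu=0$. The second derivative of $f(x,\cdot)$ equals $2$ wherever it exists, whereas $F''(0)=2-4\pi q(\pi)$. The discrepancy comes from the corner of $f(x,\cdot)$ at the antipode of $x$. Thus the empirical Hessian converges to the wrong limit when $q(\pi)>0$.

What survives at the cut locus is an upper bound for second differences. This *semiconcavity* is well known. The bound below is essentially that of Lytchak and Huckemann [12], Section 3, and the device of sliding $x$ along a geodesic is familiar in optimal transport (e.g., [7]).

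PROPOSITION 3.1. *There are $\delta,c>0$ such that, with $K(x)=c(1+\rho(x,\mu))$, one has for all $x\in M$ and all $\theta,\theta\pm w\in B_\delta$,*
$$f(x,\theta+w)+f(x,\theta-w)-2f(x,\theta)\le K(x)|w|^2,\tag{3.1}$$
$$|f(x,\theta)-f(x,0)|\le K(x)|\theta|.\tag{3.2}$$

PROOF. Choose $a\in(0,1)$ so that $\rho^2$ is smooth near $V\times V$, where $V$ is the closed geodesic ball of radius $2a$ about $\mu$. Choose $\delta$ so that $B_\delta\subset\phi(U)$ and $\phi^{-1}(B_\delta)$ lies within distance $a$ of $\mu$. By compactness there is a $c_1$ which bounds the norm of the Hessian of $f(y,\cdot)$ on $B_\delta$ for all $y\in V$, and for which $\rho(\mu,\phi^{-1}(\theta))\le c_1|\theta|$ on $B_\delta$. Take $c=2c_1/a$ and write $p=\phi^{-1}(\theta)$. Then (3.2) follows from
$$|\rho^2(x,p)-\rho^2(x,\mu)|\le\rho(\mu,p)\,(2\rho(x,\mu)+a).$$

Next let $s=a/(1+\rho(x,\mu))$, and let $y$ be the point of a minimizing geodesic from $p$ to $x$ with $\rho(p,y)=s\rho(p,x)$. Then $\rho(p,y)\le a$, so $y\in V$. By the triangle inequality and the convexity of the square,
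$$f(x,\theta')\le\frac{\rho^2(x,y)}{1-s}+\frac{f(y,\theta')}{s}\qquad(\theta'\in B_\delta),$$
with equality at $\theta'=\theta$. Hence the second difference in (3.1) is at most $1/s$ times that of $f(y,\cdot)$, and so at most $c_1|w|^2/s\le K(x)|w|^2$. $\square$

We can now prove the intrinsic form.

THEOREM 3.1 (CLT for intrinsic sample means). *Assume that* (i) *the intrinsic mean $\mu$ exists,* (ii) *$f(x,\cdot)$ is differentiable at $0$ for $Q$-almost all $x$, and* (iii) *for a nonsingular symmetric matrix $\Lambda$,*
$$F^\phi(\theta)=F(\mu)+\tfrac12\theta^t\Lambda\theta+o(|\theta|^2)\qquad\text{as }\theta\to0.$$
*Then $E|\Psi(X)|^2<\infty$, $E\Psi(X)=0$, and* (2.5) *holds with this $\Lambda$ for every sequence of sample means.*

PROOF. Since $\mu$ is a minimizer, $\Lambda$ is positive definite. The assertions are unaffected by a linear change of coordinates, so we may assume $\Lambda=2I$. Take $\delta$ and $K$ from Proposition 3.1, and note that $EK^2(X)<\infty$ because $F(\mu)<\infty$.

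(a) *The quadratic approximation.* Put $r(x,\theta)=f(x,\theta)-f(x,0)-\Psi(x)\cdot\theta$. By (3.2), $|\Psi|\le K$ and $|r(x,\theta)|\le2K(x)|\theta|$ on $B_\delta$. Hence
$$\eta(\theta):=|\theta|^{-2}Er^2(X,\theta)$$
is bounded, and it tends to $0$ as $\theta\to0$ by (ii) and dominated convergence. In particular $F^\phi(\theta)-F(\mu)=E\Psi(X)\cdot\theta+o(|\theta|)$. Comparison with (iii) gives first $E\Psi(X)=0$, and then
$$b(\theta):=Er(X,\theta)-|\theta|^2=o(|\theta|^2).$$
Write $Z_n=-\frac12\hat Q_n\Psi$ and $D_n(\theta)=\hat Q_nr(\cdot,\theta)-Er(X,\theta)$. Completing the square, one has
$$F_n^\phi(\theta)=F_n(\mu)-|Z_n|^2+|\theta-Z_n|^2+(b+D_n)(\theta).\tag{3.3}$$
We must show that $\theta_n-Z_n=o_p(n^{-1/2})$.

(b) *A variance computation.* Define
$$J_n=\int_{B_\delta}\frac{D_n^2(\theta)}{(|\theta|+n^{-1/2})^{d+4}}\,d\theta.$$
Since $ED_n^2(\theta)\le\eta(\theta)|\theta|^2/n$, Fubini's theorem and the substitution $\theta=v/\sqrt n$ give
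$$EJ_n\le\int_{|v|\le\delta\sqrt n}\eta(v/\sqrt n)\,\frac{|v|^2}{(1+|v|)^{d+4}}\,dv\to0,\tag{3.4}$$
by dominated convergence.

(c) *Averaging over a ball.* Let $t_n=|\theta_n|+|Z_n|+n^{-1/2}$, which tends to $0$ almost surely by (2.2) and the strong law. We work on the event that $\mu_n\in U$ and $2t_n\le\delta$, whose probability tends to $1$.

Fix $\varepsilon\in(0,1)$ and let $|w|\le\varepsilon t_n$, so that $\theta_n\pm w$ and $Z_n+w$ lie in $B_{2t_n}$. Average (3.1) over the sample at $\theta=\theta_n$, and use $F_n^\phi(\theta_n-w)\ge F_n^\phi(\theta_n)$. This gives the first of the two inequalities
$$F_n^\phi(\theta_n+w)\le F_n^\phi(\theta_n)+|w|^2\hat Q_nK\le F_n^\phi(Z_n+w)+|w|^2\hat Q_nK,$$
and the second holds because $\theta_n$ is a minimizer. Substituting (3.3) in the outer terms, we get
$$|\theta_n-Z_n|^2+2w\cdot(\theta_n-Z_n)\le\varepsilon^2t_n^2\,\hat Q_nK+(b+D_n)(Z_n+w)-(b+D_n)(\theta_n+w).\tag{3.5}$$

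Now average (3.5) over the ball $|w|\le\varepsilon t_n$ with respect to Lebesgue measure. The term linear in $w$ disappears. On $B_{2t_n}$ one has $|\theta|+n^{-1/2}\le3t_n$. So, by the Cauchy–Schwarz inequality, the average of $|D_n|$ over *any* ball of radius $\varepsilon t_n$ in $B_{2t_n}$ is at most
$$\left(\frac{(3t_n)^{d+4}J_n}{\operatorname{vol}(B_1)\,(\varepsilon t_n)^d}\right)^{1/2}=c_\varepsilon\,t_n^2J_n^{1/2},$$
where $c_\varepsilon$ depends only on $\varepsilon$ and $d$. Therefore
$$\frac{|\theta_n-Z_n|^2}{t_n^2}\le\varepsilon^2\hat Q_nK+\frac{2}{t_n^2}\sup_{B_{2t_n}}|b|+2c_\varepsilon J_n^{1/2}.$$

By (a) and (3.4), the right side converges in probability to $\varepsilon^2EK(X)$. As $\varepsilon$ is arbitrary, $|\theta_n-Z_n|/t_n\to0$ in probability. Since
$$t_n\le|\theta_n-Z_n|+2|Z_n|+n^{-1/2}$$
and $Z_n=O_p(n^{-1/2})$, it follows that $t_n=O_p(n^{-1/2})$. Hence $\theta_n-Z_n=o_p(n^{-1/2})$, and the classical CLT for $Z_n$ gives (2.5). $\square$

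The next statement contains Theorem 2.3 of [4], whose integrability conditions and assumption that $C$ be nonsingular turn out to be unnecessary.

COROLLARY 3.1. *Let $Q$ be absolutely continuous with respect to the volume measure. Assume that the intrinsic mean $\mu$ exists, and that $F^\phi$ is twice differentiable at $0$ with a nonsingular Hessian $\Lambda$. Then $\sqrt n\,\theta_n\xrightarrow{\mathcal L}\mathcal N(0,\Lambda^{-1}C\Lambda^{-1})$.*

PROOF. Condition (ii) holds because the cut locus of $\mu$ has volume zero. Condition (iii) is Taylor's formula at a minimum. $\square$

REMARK 3.1. Condition (ii) in fact holds for every $Q$ with a mean, so absolute continuity may be dropped too. We recall the argument of [12]. By (3.1) and continuity, $f(x,\theta)-K(x)|\theta|^2/2$ is concave on $B_\delta$. Thus $f(x,\cdot)$ has one-sided directional derivatives $f'(x;v)$ at $0$, and $f'(x;v)+f'(x;-v)\le0$. By (3.2), dominated convergence and the minimality of $\mu$, one has $Ef'(X;\pm v)\ge0$. Hence $f'(X;v)+f'(X;-v)=0$ almost surely for each coordinate vector $v$. Finally, a concave function with finite partial derivatives at an interior point is differentiable there ([16], Theorem 25.2).

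REMARK 3.2. The proof of Theorem 3.1 uses the geometry only through (2.2), through (3.1) with some integrable $K$, and through (3.2) with some square integrable $K$. It therefore also proves the smooth form as stated in [4]. Indeed, (3.1) then holds with $K(x)=\sup_{B_\delta}\|H(x,\cdot)\|$, and (iii) follows from Taylor's formula, dominated convergence and the minimality of $\mu$. Moreover, under the hypotheses of [4] the function $f(\mu,\cdot)$ is $\mathcal C^2$ with minimum value $0$ at the origin. So $\rho(\mu,\phi^{-1}(\theta))=O(|\theta|)$, and (3.2) follows as in Proposition 3.1.

REMARK 3.3. The statement of Theorem 3.1 can also be obtained from [17], Theorem 5.23; what is offered here is its proof. The comparison of $\theta_n$ with the minimizer $Z_n$ of a quadratic approximation, and the scale $|\theta|+n^{-1/2}$, are standard (see Pollard [15] and [17]). Hjort and Pollard [9] showed how to avoid empirical processes when the criterion is *convex*, which $F_n$ need not be. In its place we use the inequality (3.5), which holds for all $w$ in a ball and thus lets the integral $J_n$ stand in for a supremum. For the computation of $\Lambda$ when the cut locus contributes to it, see [11].
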